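\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}_T}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\allowdisplaybreaks

\begin{document}

\title[Exact conditions for moderate deviations in queues]{Necessary and Sufficient Conditions for Sample Path Moderate Deviations in Queues with Waiting-time Dependent Interarrival and Service Times}
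\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a single-server queue whose interarrival and service times depend linearly and randomly on the waiting times. Feng, Hasenbein and Pang proved a sample-path moderate deviation principle (MDP) for this queue around a stable fluid equilibrium, assuming exponential moments and independence of the two sources of noise. We prove the MDP around every fluid trajectory, allowing dependence between the two noises, and give the rate function explicitly. Apart from the degenerate case of an underloaded queue whose fluid level starts at zero, we show that the MDP holds if and only if an explicit tail condition is satisfied. The condition is weaker for a constant fluid trajectory than for a moving one. When the fluid queue drains within the time horizon, the MDP holds in the $M_1$ topology and fails in the $J_1$ topology. We also prove that, under damping feedback, the same condition governs the MDP for the stationary queue.
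\end{abstract}

\maketitle

\section{Introduction}

Delay changes the behavior of a service system. Customers who expect a long wait arrive less often, and servers who face a backlog change their pace. \citet{Whi90} modeled these effects by letting the interarrival and service times depend linearly and randomly on the waiting time. This leads to the recursion
\begin{equation}\label{eq:intro}
W_{i+1}=(C_iW_i+X_i)^+,\qquad i\ge0,
\end{equation}
where $X_i$ is the nominal net input and $C_i$ is a random feedback coefficient. Whitt derived normal approximations for \eqref{eq:intro}, and \citet{BMR16} obtained a reflected Ornstein--Uhlenbeck limit for deterministic coefficients close to one.

The closest earlier work is that of \citet{FHP25}. They take $C_i=1-\Theta_i/n$ and prove a sample-path moderate deviation principle (MDP) for the waiting times, with explicit rate functions (their Theorems 2.5 and 2.6). Their result has three restrictions. The process must start near a stable fixed point of the fluid equation, the variables $X_i$ and $\Theta_i$ must have exponential moments, and they must be independent. \citet{DJ15} allow a moving centering for general recursions, but they also require exponential moments and do not treat reflection.

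We remove the three restrictions and determine exactly what is needed in their place. Theorem \ref{thm:main} centers the process at an arbitrary fluid trajectory. It covers queues that fill up, relax to equilibrium, grow without bound, or drain. In each nondegenerate case the MDP is equivalent to a tail condition on the pair $(X_i,\Theta_i)$, and no regularity of the deviation scale is assumed. The draining queue behaves differently from the others. Its paths of finite cost can jump at the time when the fluid reaches zero, so the MDP holds in the $M_1$ topology and not in the $J_1$ topology. Theorem \ref{thm:stat} gives the corresponding equivalence in steady state.

Our proof of sufficiency is pathwise. We divide \eqref{eq:intro} by the running product of the coefficients, which turns it into an ordinary Lindley recursion, and apply the extended contraction principle of \citet{GZ11}. Necessity is less direct, because we observe one reflected path driven by two noises with a state-dependent weight. We bring the queue to a level at which the two noises cannot cancel, and then insert large steps by a change of measure. If the tail condition fails, this moves the path by a fixed amount in time $h$ at cost $O(\log(1/h))$, whereas the MDP requires a cost of order $1/h$.

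Several ingredients come from earlier work. For sums of i.i.d.\ variables, the exact tail condition is due to \citet{Led92}, \citet{Arc03} and \citet{EL03}. Our condition has the form used for triangular arrays by \citet{MP09}, who prove that it is sufficient for the MDP of partial sums. Discontinuous $M_1$ limits at the end of a busy period are known for diffusion approximations \citep{MM95,Whi02}. MDPs for ordinary queues in critical loading are due to \citet{Puh99}. We identify the stationary rate function as a quasipotential, following \citet{FW12} and \citet{Puh03,Puh25}. For stationary tails of a related Markovian queue with abandonment, see \citet{WM26}.

We keep the standing assumptions of \citet{FHP25} on convergence of means and variances, since these limits define the rate function. Our equivalences hold within that class. For an underloaded queue with fluid level zero, where the MDP is degenerate, we prove sufficiency only.

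\subsection{Organization of the paper}
Section \ref{sec:model} describes the model and states the results. Section \ref{sec:path} studies the linear recursion and its reflection path by path. Section \ref{sec:proofs} proves the finite-horizon results, and Section \ref{sec:stat} treats the stationary queue. Appendix \ref{app} lists the background facts that we use.

\subsection{Preliminaries and notations}
Fix $T>0$ and a positive sequence $b_n$ such that
\[
b_n\to\infty,\qquad \eps_n:=b_n/\sqrt n\to0 .
\]
Thus $b_n\sqrt n=n\eps_n$ and $b_n^2=n\eps_n^2$. Every large deviation principle (LDP) below has speed $b_n^2$, and rate functions have compact level sets. An MDP is such an LDP for a centered and scaled process. A sequence of probabilities $p_n$ is \emph{negligible} if $b_n^{-2}\log p_n\to-\infty$. We say that $Y_n\to y$ \emph{super-exponentially} if $\PP(|Y_n-y|>\delta)$ is negligible for every $\delta>0$.

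We write $\DD$ for the space of real c\`adl\`ag paths on $[0,T]$, $\|\cdot\|_T$ for the uniform norm, and $x^-=\max(-x,0)$. In proofs we often omit the index $n$. The letters $K$ and $c$ denote positive constants that do not depend on $n$.

\section{Model Formulation and Main Results}\label{sec:model}

\subsection{The model}
In the $n$-th queue, customer $i$ waits for a time $W_i^n$ and is served for a time $\mathfrak S_i^n+B_i^nW_i^n$. The next customer arrives after a time $\mathfrak A_i^n+A_i^nW_i^n$. With $X_i^n=\mathfrak S_i^n-\mathfrak A_i^n$ and $\Theta_i^n=n(A_i^n-B_i^n)$, Lindley's equation reads
\begin{equation}\label{eq:W}
W^n_{i+1}=(C_i^nW_i^n+X_i^n)^+,\qquad C_i^n=1-\Theta_i^n/n .
\end{equation}

\begin{assumption}[Model Assumptions]\label{as:model}
For each $n$, the pairs $(X_i^n,\Theta_i^n)$, $i\ge0$, are i.i.d., square integrable, and independent of $W_0^n\ge0$. Their mean $(\mu_n,\theta_n)$ converges to $(\mu,\theta)\in\RR^2$, and their covariance matrix converges to a matrix $\Sigma$.
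\end{assumption}

The two coordinates of a pair may be dependent. The limiting variance of one step at fluid level $w$ is
\[
v(w)=\lim_{n\to\infty}\operatorname{Var}(X_0^n-w\Theta_0^n)=(1,-w)\,\Sigma\,(1,-w)^{\top}.
\]
Fix an initial fluid level $\bar w\ge0$. Define $\bar V$, the fluid path $\bar W$, and the emptying time $t_0\in[0,\infty]$ by
\[
\dot{\bar V}=\mu-\theta\bar V,\quad \bar V(0)=\bar w,\qquad \bar W=\bar V^+,\qquad t_0=\inf\{t\ge0:\bar V(t)<0\}.
\]
The path $\bar W$ is the fluid limit of \citet[Theorem 3.2]{FHP25}. As is customary with the $M_1$ topology, we do not place the horizon at the possible discontinuity, so we assume $T\ne t_0$. There are then four regimes:
\begin{itemize}
\item \emph{busy}: $t_0>T$ and $(\mu,\bar w)\ne(0,0)$, so that $\bar V>0$ on $(0,T]$;
\item \emph{critical}: $\mu=\bar w=0$, so that $\bar V\equiv0$;
\item \emph{draining}: $0<t_0<T$, which requires $\mu<0<\bar w$;
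\item \emph{empty}: $t_0=0$, that is, $\mu<0=\bar w$.
\end{itemize}
We speak of the \emph{constant case} if $\bar W\equiv\bar w$ and of the \emph{moving case} otherwise. In the moving case $\bar V$ is strictly monotone. In the constant case $\bar V\equiv\bar w$, unless the regime is empty.

\subsection{Moderate Deviation Results}\label{sec:results}
We study the process
\[
\tW^n(t)=\frac{W^n_{\fl{nt}}-n\bar W(t)}{b_n\sqrt n},\qquad t\in[0,T].
\]

\begin{assumption}[MDP Assumptions]\label{as:mdp}\leavevmode
\begin{enumerate}
\item[(i)] The variables $\tW^n(0)$ satisfy an LDP in $\RR$ with a rate function $I_0$.
\item[(ii)] $(\mu_n-\mu)/\eps_n\to r$ and $(\theta_n-\theta)/\eps_n\to q$ for some $r,q\in\RR$.
\item[(iii)] $v(\bar W(t))>0$ for all $t\in[0,T]$.
\end{enumerate}
\end{assumption}

The tail condition concerns the centered vectors
\begin{equation}\label{eq:Z}
Z_i^n=(Z^n_{1,i},Z^n_{2,i})=
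\begin{cases}
\big(X_i^n-\mu_n,\ \Theta_i^n-\theta_n\big)&\text{in the moving case,}\\[2pt]
\big(X_i^n-\mu_n-\bar w(\Theta_i^n-\theta_n),\ \eps_n(\Theta_i^n-\theta_n)\big)&\text{in the constant case.}
\end{cases}
\end{equation}
Write $Z^n=Z_0^n$. We say that \emph{Condition} (T) holds if
\begin{gather}
\lim_{n\to\infty}\ \sup_{\delta\le y\le b_n^2}\eps_n^{-2}e^{\lambda y}\,\PP(\eps_n|Z^n|>y)=0\qquad\text{for all }\lambda,\delta>0,\tag{T1}\label{T1}\\
\lim_{n\to\infty}\EE\big[|Z^n|^2;\,|Z^n|>b_n\sqrt n\big]=0.\tag{T2}\label{T2}
\end{gather}

Next we define the rate function. Let $t_*=T\wedge t_0$. In the busy and draining regimes, set
\begin{equation}\label{eq:A1}
\cA(\phi)=\int_0^{t_*}\frac{\big(\dot\phi(t)+\theta\phi(t)-r+q\bar W(t)\big)^2}{2v(\bar W(t))}\dd t .
\end{equation}
In the busy regime this formula applies to absolutely continuous $\phi$. In the draining regime it applies if $\phi$ agrees on $[0,t_0)$ with an absolutely continuous function and vanishes on $[t_0,T]$; a jump at $t_0$ is allowed. In the critical regime, for absolutely continuous $\phi\ge0$, set
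\begin{equation}\label{eq:A2}
\cA(\phi)=\frac1{2v(0)}\int_0^T\Big[1_{\{\phi(t)>0\}}\big(\dot\phi(t)+\theta\phi(t)-r\big)^2+1_{\{\phi(t)=0\}}(r^+)^2\Big]\dd t .
\end{equation}
For all other $\phi\in\DD$, set $\cA(\phi)=\infty$. Finally, let $I(\phi)=I_0(\phi(0))+\cA(\phi)$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:model} and \ref{as:mdp} hold.
\begin{enumerate}
\item[(i)] In the busy and critical regimes, $\tW^n$ satisfies the MDP in $(\DD,J_1)$ with rate function $I$ if and only if Condition {\rm(T)} holds.
\item[(ii)] In the draining regime, $\tW^n$ satisfies the MDP in $(\DD,M_1)$ with rate function $I$ if and only if Condition {\rm(T)} holds. Under this condition it satisfies no MDP in $(\DD,J_1)$, whatever the rate function.
\item[(iii)] In the empty regime, Condition {\rm(T)} implies that
\[
\sup_{t\le T}\big|\tW^n(t)-\big(\tW^n(0)+\mu t/\eps_n\big)^+\big|\to0\quad\text{super-exponentially.}
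\]
\end{enumerate}
\end{theorem}

For the stationary queue, let $\theta>0$ and $\bar w=\mu^+/\theta$. This is a constant case. Put $\hat r=r-q\bar w$ and
\[
I_\infty(x)=\frac{(\theta x-\hat r)^2}{\theta v(\bar w)}\quad\text{if }\mu>0,\qquad\quad
I_\infty(x)=\frac{(\theta x-r)^2-(r^-)^2}{\theta v(0)}\quad\text{if }\mu=0,\ x\ge0,
\]
with $I_\infty(x)=\infty$ if $\mu=0$ and $x<0$.

\begin{theorem}\label{thm:stat}
Let $\theta>0$ and $\bar w=\mu^+/\theta$, and let Assumptions \ref{as:model} and \ref{as:mdp}{\rm(ii),(iii)} hold. For large $n$, the recursion \eqref{eq:W} has a unique stationary law. Let $W_0^n$ have this law.
\begin{enumerate}
\item[(i)] If $\mu\ge0$, then $\tW^n$ satisfies the MDP in $(\DD,J_1)$ with rate function $I_\infty(\phi(0))+\cA(\phi)$ if and only if Condition {\rm(T)} holds. In that case the scaled stationary waiting time $\tW^n(0)$ satisfies the LDP with rate function $I_\infty$.
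\item[(ii)] If $\mu<0$ and Condition {\rm(T)} holds, then $\|\tW^n\|_T\to0$ super-exponentially.
\end{enumerate}
\end{theorem}

Condition (T) is simpler when only the means vary with $n$. For a random variable $Y$, write $Y\in\mathcal L(x_n)$ if $n\PP(|Y|>x_n)$ is negligible.

\begin{corollary}\label{cor:fixed}
Suppose that $(X_0^n,\Theta_0^n)$ is a deterministic translate of a fixed square integrable pair $(X,\Theta)$, and that $\eps_n$ is eventually nonincreasing. Then Condition {\rm(T)} is equivalent to
\[
\begin{array}{lll}
X\in\mathcal L(b_n\sqrt n)&\text{and}\quad\Theta\in\mathcal L(b_n\sqrt n)&\text{in the moving case,}\\[2pt]
X-\bar w\Theta\in\mathcal L(b_n\sqrt n)&\text{and}\quad\Theta\in\mathcal L(n)&\text{in the constant case.}
\end{array}
\]
\end{corollary}

For $b_n=n^\beta$ with $0<\beta<1/2$, the two classes consist of the variables $Y$ such that $\EE e^{\lambda|Y|^\alpha}<\infty$ for all $\lambda>0$. The exponent is $\alpha=4\beta/(1+2\beta)$ for $\mathcal L(b_n\sqrt n)$ and $\alpha=2\beta$ for $\mathcal L(n)$. Both are less than one, and the second is smaller. For $b_n=\sqrt{\log n}$, both classes consist of the variables with all moments finite.

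\begin{remark}\leavevmode
\begin{enumerate}
\item[(a)] Uniformly bounded exponential moments imply Condition (T). Hence Theorems 2.5 and 2.6 of \citet{FHP25} are special cases of Theorem \ref{thm:main}. They correspond to $q=0$, $v(w)=\sigma_X^2+w^2\sigma_\Theta^2$, a stable fixed point $\bar w$, and $I_0$ finite at only one point.
\item[(b)] For general arrays, \eqref{T1} cannot be reduced to its endpoint $y=b_n^2$. Take $\Theta_0^n=0$, and let $X_0^n$ equal $\pm1/\eps_n$ with probability $\eps_n^2/2$ each and $0$ otherwise. Then $|Z^n|\le b_n\sqrt n$ for large $n$, but \eqref{T1} fails.
\item[(c)] Part (iii) of Theorem \ref{thm:main} has no converse. If $X_0^n\le0$ and $W_0^n=0$, then $W^n\equiv0$ whatever the tails of $\Theta_0^n$.
\end{enumerate}
\end{remark}

\begin{example}[Time to clear a backlog]\label{ex:drain}
Consider the draining regime under Condition (T), and suppose that $\tW^n(0)\to w_0$ super-exponentially. Let $\tau^n=T\wedge n^{-1}\min\{k:W_k^n=0\}$. We show in Section \ref{sec:suff} that $(\tau^n-t_0)/\eps_n$ satisfies the LDP with rate function $y\mapsto(|\mu|y-m_0)^2/(2s_0^2)$, where
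\[
m_0=e^{-\theta t_0}w_0+\int_0^{t_0}e^{-\theta(t_0-t)}(r-q\bar W(t))\dd t,\qquad
s_0^2=\int_0^{t_0}e^{-2\theta(t_0-t)}v(\bar W(t))\dd t .
\]
\end{example}

\section{Pathwise Analysis of the Recursion}\label{sec:path}

\subsection{The driving random walk}
The following lemma is a vector form of the triangular-array theorem of \citet{MP09}. We include a proof because we need it without \eqref{T2} and for singular covariance matrices.

\begin{lemma}\label{lem:rw}
For each $n$, let $\xi_i^n$, $i\ge0$, be i.i.d.\ centered vectors in $\RR^d$, with $\sup_n\EE|\xi_0^n|^2<\infty$. Suppose that $\xi_0^n$ satisfies \eqref{T1} and that $\EE[\xi_0^n(\xi_0^n)^\top;|\xi_0^n|\le n\eps_n]\to\Gamma'$. Then the walks $(n\eps_n)^{-1}\sum_{i<\fl{nt}}\xi_i^n$ satisfy the LDP in the $J_1$ topology with rate function
\[
I_{\Gamma'}(\psi)=\inf\Big\{\tfrac12\int_0^T|h(t)|^2\dd t:\ \psi(t)=\int_0^t(\Gamma')^{1/2}h(s)\dd s\ \text{ for all }t\le T\Big\}.
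\]
\end{lemma}

\begin{proof}
Let $\xi'=\xi1_{\{|\xi|\le n\eps\}}$. By \eqref{T1} at $y=b_n^2$, the sequence $n\PP(\xi\ne\xi')$ is negligible. So we may replace $\xi$ by $\xi'$. Note that $|\EE\xi'|\le\EE|\xi|^2/(n\eps)=o(\eps)$. Let $\zeta=\eps|\xi'|\le b_n^2$. By \eqref{T1} with $\lambda+1$ in place of $\lambda$,
\[
\EE[e^{\lambda\zeta};\zeta>\delta]=e^{\lambda\delta}\PP(\zeta>\delta)+\int_\delta^{b_n^2}\lambda e^{\lambda y}\PP(\zeta>y)\dd y=o(\eps^2).
\]
Fix $a\in\RR^d$ and $\delta\le1$, and put $z=\eps a\cdot\xi'$. The quantity $|e^z-1-z-z^2/2|$ is at most $K\delta\zeta^2$ on $\{\zeta\le\delta\}$, with $K$ independent of $\delta$, and it is always at most $e^{|a|\zeta}$. Letting $n\to\infty$ and then $\delta\to0$ gives
\begin{equation}\label{eq:cgf}
\eps^{-2}\log\EE e^{\eps a\cdot\xi'}\to\tfrac12a^\top\Gamma'a .
\end{equation}
The G\"artner--Ellis theorem now gives the finite-dimensional LDPs of a Brownian motion with covariance $\Gamma'$. By \eqref{eq:cgf} and Doob's inequality, the probability that the $j$-th coordinate of the walk moves by more than $\eta$ within a given interval of length $h$ is at most
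\[
\exp\{-b_n^2(a\eta-ha^2\Gamma'_{jj}/2+o(1))\}\qquad\text{for each }a>0.
\]
Hence the walks are exponentially tight, and their rate functions can be finite only on continuous paths. The finite-dimensional LDPs then identify the rate function as in \citet[Section 5.1]{DZ98}.
\end{proof}

The covariance matrix of $Z^n$ converges to a matrix $\Gamma$. It equals $\Sigma$ in the moving case and $\operatorname{diag}(v(\bar w),0)$ in the constant case. In this section and in Section \ref{sec:suff} we assume \eqref{T1} and
\begin{equation}\label{eq:Gp}
\EE[Z^n(Z^n)^\top;|Z^n|\le n\eps_n]\to\Gamma' .
\end{equation}
The matrix $\Gamma-\Gamma'$ is positive semidefinite, and \eqref{T2} says exactly that $\Gamma'=\Gamma$. Define
\[
S^n(t)=\frac1{n\eps_n}\sum_{i<\fl{nt}}Z_i^n,\qquad
N^n=\frac1n\sum_{i<\fl{nT}}\big(|\Theta_i^n|-\EE|\Theta_0^n|\big),\qquad
\Xi^n=(\tW^n(0),S^n,N^n).
\]
The variables $\eps_n(|\Theta_i^n|-\EE|\Theta_0^n|)$ are bounded in absolute value by $|Z_i^n|+K\eps_n$ for large $n$. They therefore satisfy \eqref{T1}, and their variance tends to zero. Lemma \ref{lem:rw} shows that $N^n\to0$ super-exponentially. By the same lemma and independence, $\Xi^n$ satisfies the LDP with rate function $I_0(x)+I_{\Gamma'}(\psi)$ at $(x,\psi,0)$, and $\infty$ elsewhere.

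The value of $\Xi^n$ determines $W_0^n$ and the pairs $(X_i^n,\Theta_i^n)$ for $i<\fl{nT}$, and so it determines $\tW^n$. The rest of this section is deterministic. We take real numbers $W_0^n\ge0$, $X_i^n$, $\Theta_i^n$ such that, possibly along a subsequence,
\begin{equation}\label{eq:input}
\Xi^n\to(x,\psi,0),\qquad I_0(x)+I_{\Gamma'}(\psi)<\infty .
\end{equation}
Then $\psi=(\psi_1,\psi_2)$ is absolutely continuous, $S^n\to\psi$ uniformly, and $\psi_2=0$ in the constant case. All limits below are uniform in $t\le T$ or $k\le nT$.

\subsection{The linear recursion}
Let $V_0=W_0$ and $V_{k+1}=C_kV_k+X_k$. Put
\[
\Pi_k=\prod_{i<k}C_i,\qquad U_k=\frac{V_k-n\bar V(k/n)}{n\eps},\qquad H_k=\frac1{n\eps}\sum_{i<k}\frac{Z_{1,i}}{\Pi_{i+1}} .
\]
Let $\gamma=\bar V$ in the moving case and $\gamma=0$ in the constant case.

\begin{lemma}\label{lem:lin}
Under \eqref{eq:input}, all the $C_i$ are positive for large $n$, and
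\[
\Pi_{\fl{nt}}\to e^{-\theta t},\qquad H_{\fl{nt}}\to\int_0^te^{\theta s}\dd\psi_1(s).
\]
Outside the empty regime, $U_{\fl{nt}}\to u(t)$, where
\begin{equation}\label{eq:u}
\dot u=-\theta u+r-q\bar V+\dot\psi_1-\gamma\dot\psi_2,\qquad u(0)=x .
\end{equation}
\end{lemma}

\begin{proof}
The sum $n^{-1}\sum_{i<\fl{nt}}(\Theta_i-\theta_n)$ equals $\eps S_2(t)$ in the moving case and $S_2(t)$ in the constant case. In both cases it tends to zero uniformly. In particular $\max_i|\Theta_i|/n\to0$, so $C_i>0$. Also $n^{-1}\sum_i|\Theta_i|$ is bounded, because $N^n\to0$. Hence $n^{-2}\sum_i\Theta_i^2\to0$, and $\log\Pi_{\fl{nt}}\to-\theta t$. Since $|\Pi_{i+1}^{-1}-\Pi_i^{-1}|=|\Theta_i|/(n\Pi_{i+1})$, the total variation of $i\mapsto\Pi_i^{-1}$ is bounded in $n$.

Suppose that weights $g_i$ have total variation bounded in $n$, and that $g_{\fl{nt}}\to g(t)$ uniformly with $g$ continuous. Then
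\begin{equation}\label{eq:abel}
\frac1{n\eps}\sum_{i<\fl{nt}}g_iZ_i\to\int_0^tg\dd\psi .
\end{equation}
Indeed, summation by parts shows that replacing $Z_i/(n\eps)$ by $\psi((i+1)/n)-\psi(i/n)$ changes the sum by $O(\|S-\psi\|_T)$. The new sum converges because $\dot\psi$ is integrable. Taking $g_i=\Pi_{i+1}^{-1}$ gives the limit of $H$.

Outside the empty regime, \eqref{eq:Z} gives
\[
X_k-\Theta_k\bar V(k/n)=\mu_n-\theta_n\bar V(k/n)+Z_{1,k}-\gamma(k/n)Z_{2,k}.
\]
Also $n[\bar V((k+1)/n)-\bar V(k/n)]=\mu-\theta\bar V(k/n)+O(1/n)$, and $1/n=o(\eps)$. Therefore
\[
U_{k+1}=C_kU_k+\frac{Z_{1,k}-\gamma(k/n)Z_{2,k}}{n\eps}+\frac{r-q\bar V(k/n)+o(1)}n .
\]
Divide by $\Pi_{k+1}$ and sum over $k$. Applying \eqref{eq:abel} with the weights $\Pi_{i+1}^{-1}$ and $\gamma(i/n)\Pi_{i+1}^{-1}$, we obtain the variation-of-constants formula for \eqref{eq:u}.
\end{proof}

\subsection{The effect of reflection}
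For $a\in\RR$, define
\[
\Phi_n(t,a)=\frac{(\bar V(t)+\eps_na)^+-\bar V(t)^+}{\eps_n}=\int_0^a1_{\{\bar V(t)+\eps_ny>0\}}\dd y .
\]

\begin{lemma}\label{lem:refl}
Under \eqref{eq:input}, the following hold.
\begin{enumerate}
\item[(i)] In the busy regime, $\|\tW^n-u\|_T\to0$.
\item[(ii)] In the critical regime, $\tW^n(t)\to u(t)+e^{-\theta t}\sup_{s\le t}(e^{\theta s}u(s))^-$ uniformly.
\item[(iii)] In the draining regime, $\tW^n(t)-\Phi_n(t,u(t))\to0$ uniformly, and $\tW^n\to u1_{[0,t_0)}$ in the $M_1$ topology.
\item[(iv)] In the empty regime, $\tW^n(t)-(\tW^n(0)+\mu t/\eps_n)^+\to0$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C_i>0$, the sequence $W_k/\Pi_k$ obeys Lindley's recursion with increments $X_k/\Pi_{k+1}$. The corresponding free walk is $V_k/\Pi_k$. Hence
\begin{equation}\label{eq:lindley}
\frac{W_k}{\Pi_k}=\frac{V_k}{\Pi_k}+\max_{j\le k}\Big(\frac{V_j}{\Pi_j}\Big)^- .
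\end{equation}
In the critical regime $V_k=n\eps U_k$, so (ii) follows from Lemma \ref{lem:lin}.

For (i), we show that $\max_jV_j^-=o(n\eps)$. We have $V_j/(n\eps)=\bar V(j/n)/\eps+U_j$ with $U_j$ bounded. If $\bar w>0$, this is positive for all $j$ when $n$ is large. If $\bar w=0<\mu$, it can be negative only for $j/n=O(\eps)$. For such $j$ its negative part is at most $U_j^-$, which tends to $x^-=0$. Now \eqref{eq:lindley} gives (i).

In the two remaining regimes, $\mu<0$ and $Z_{1,i}=X_i-\mu_n$. Thus, for $j\le k$ and large $n$,
\begin{equation}\label{eq:down}
\frac1{n\eps}\Big(\frac{V_k}{\Pi_k}-\frac{V_j}{\Pi_j}\Big)
=H_k-H_j+\frac{\mu_n}{n\eps}\sum_{j\le i<k}\frac1{\Pi_{i+1}}
\le H_k-H_j-c\,\frac{k-j}{n\eps}.
\end{equation}
The maximum of the right side over $j\le k$ tends to zero. For $k-j\le n\sqrt\eps$ this follows from the continuity of the limit of $H$, and for larger $k-j$ it follows from the boundedness of $H$. By \eqref{eq:lindley} and the inequality $a^--b^-\le(b-a)^+$,
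\begin{equation}\label{eq:plus}
0\le W_k-V_k^+\le\Pi_k\max_{j\le k}\Big(\frac{V_k}{\Pi_k}-\frac{V_j}{\Pi_j}\Big)^+=o(n\eps).
\end{equation}

In the draining regime $V_{\fl{nt}}/n=\bar V(t)+\eps u(t)+o(\eps)$, so \eqref{eq:plus} gives the first claim of (iii). For $t\ne t_0$, we have $\Phi_n(t,u(t))\to u(t)1_{\{t<t_0\}}$. The function $\Phi_n$ is $1$-Lipschitz in $a$. It is monotone in $t$ for each $a$, because $\bar V$ is monotone. So for $t_1<t_2<t_3$, the value $\Phi_n(t_2,u(t_2))$ lies within $\max_i|u(t_i)-u(t_2)|$ of the interval between $\Phi_n(t_1,u(t_1))$ and $\Phi_n(t_3,u(t_3))$. Since $u$ is uniformly continuous, Lemma \ref{lem:M1} gives the $M_1$ convergence.

In the empty regime, use \eqref{eq:down} with $j=0$. If $K$ is large, then both $V_k$ and $\tW^n(0)+\mu k/(n\eps)$ are negative for $k\ge Kn\eps$. For $k\le Kn\eps$ we have $\Pi_k\to1$ and $H_k\to0$, so $V_k/(n\eps)=\tW^n(0)+\mu k/(n\eps)+o(1)$. Together with \eqref{eq:plus}, this proves (iv).
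\end{proof}

\section{Proofs for the Finite-Horizon Results in Section \ref{sec:results}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}: sufficiency}\label{sec:suff}
Part (iii) follows from Lemma \ref{lem:refl}(iv) and the extended contraction principle, Lemma \ref{lem:contraction}. In the other regimes, these two lemmas give the MDP in the stated topology. The rate of $\phi$ is the infimum of $I_0(x)+I_{\Gamma'}(\psi)$ over the pairs $(x,\psi)$ for which the limit in Lemma \ref{lem:refl} equals $\phi$. It remains to compute this infimum.

Put $v'(t)=(1,-\gamma(t))\Gamma'(1,-\gamma(t))^\top$. The limit depends on $\psi$ only through $\chi=\dot\psi_1-\gamma\dot\psi_2$. By the Cauchy--Schwarz inequality, the least value of $I_{\Gamma'}(\psi)$ for a given $\chi$ is
\[
\int_0^T\frac{\chi(t)^2}{2v'(t)}\dd t ,
\]
with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$.

In the busy and draining regimes, $\phi=u$ and $\bar V=\bar W$ on $[0,t_*)$. So \eqref{eq:u} forces $x=\phi(0)$ and $\chi=\dot\phi+\theta\phi-r+q\bar W$ on this interval. After time $t_*$ we may take $\chi=0$.

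In the critical regime, $e^{\theta t}\phi(t)$ is the Skorokhod reflection of $e^{\theta t}u(t)$. Equivalently, $\phi\ge0$ is absolutely continuous, $\phi(0)=x$, and
\[
\dot\phi=-\theta\phi+r+\chi+l,\qquad l\ge0,\quad l\phi=0\quad\text{a.e.}
\]
On $\{\phi>0\}$ this determines $\chi$. On $\{\phi=0\}$ we have $\dot\phi=0$ a.e., so $\chi=-r-l$ and the least value of $\chi^2$ is $(r^+)^2$.

We have proved the following statement, which we use again in Section \ref{sec:nec}.
\begin{equation}\label{eq:general}
\parbox{0.85\textwidth}{Under \eqref{T1} and \eqref{eq:Gp}, the MDP holds with the rate function obtained from $I$ by replacing $v(\bar W(t))$ with $v'(t)$.}
\end{equation}
Under \eqref{T2} we have $\Gamma'=\Gamma$, and so $v'(t)=v(\bar W(t))$ for $t\le t_*$. This proves sufficiency.

Now suppose that, in the draining regime, an MDP holds in the $J_1$ topology. It then holds in the coarser $M_1$ topology, so its rate function is $I$ by uniqueness. Choose $\phi$ with $I(\phi)<\infty$ and $\phi(t_0-)\ne0$. Every path in a small $J_1$ neighborhood of $\phi$ has a jump of size at least $|\phi(t_0-)|/2$. However, $t\mapsto\Phi_n(t,u(t))$ is continuous. By Lemmas \ref{lem:refl}(iii) and \ref{lem:contraction}, the largest jump of $\tW^n$ therefore tends to zero super-exponentially. This contradicts the lower bound of the MDP.

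For Example \ref{ex:drain}, note that the first zero of $W_k$ is the first $k$ with $V_k\le0$. Under \eqref{eq:input} we have $V_k/n=\bar V(k/n)+\eps u(k/n)+o(\eps)$, and $\dot{\bar V}(t_0)=\mu$. Hence $(\tau^n-t_0)/\eps\to u(t_0)/|\mu|$. Moreover $u(t_0)=m_0+\int_0^{t_0}e^{-\theta(t_0-t)}\chi(t)\dd t$. Lemma \ref{lem:contraction} and the Cauchy--Schwarz inequality give the stated rate function.

\subsection{Proof of Theorem \ref{thm:main}: necessity}\label{sec:nec}
Assume that the regime is not empty and that $\tW^n$ satisfies the MDP with rate function $I$ in the $M_1$ topology. This includes the case of an MDP in the $J_1$ topology.

Write $\tW_k=\tW^n(k/n)$. Let $\ell_k=W_k/n$ in the moving case and $\ell_k=\tW_k$ in the constant case. If $k+1\le nt_*$ and $W_{k+1}>0$, then \eqref{eq:W}, \eqref{eq:Z} and Assumption \ref{as:mdp}(ii) give
\begin{equation}\label{eq:step}
\tW_{k+1}-\tW_k=\frac{Z_{1,k}-\ell_kZ_{2,k}}{n\eps}+\frac{d_k}n,\qquad |d_k|\le K(1+|\tW_k|).
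\end{equation}

Suppose that \eqref{T1} fails. Then there are $\lambda,\delta,c>0$ and, along a subsequence, numbers $y_n\in[\delta,b_n^2]$ such that
\[
\PP(\eps|Z|>y_n)\ge4c\,\eps^2e^{-\lambda y_n}.
\]
We derive a contradiction in Steps 1--4 and prove \eqref{T2} in Step 5.

\medskip\noindent\emph{Step 1: a level at which large steps do not cancel.}
Fix $0<s_1<s_2<t_*$. For $j=1,2$, let $\ell^{(j)}=\bar W(s_j)$ in the moving case and $\ell^{(j)}=j$ in the constant case. The two levels are distinct. Hence there is $\kappa\in(0,1/2]$ such that
\[
\max_{j=1,2}|z_1-\ell^{(j)}z_2|\ge2\kappa|z|\qquad\text{for all }z\in\RR^2 .
\]
After passing to a further subsequence, we can fix $j\in\{1,2\}$ and a sign $\varsigma\in\{-1,1\}$ such that the set
\[
G_n=\{z:\ \eps|z|>y_n,\ \varsigma(z_1-\ell^{(j)}z_2)\ge2\kappa|z|\}
\]
has probability $\pi_n:=\PP(Z\in G_n)\ge c\,\eps^2e^{-\lambda y_n}$. By construction,
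\begin{equation}\label{eq:push}
\varsigma(z_1-\ell z_2)\ge\kappa y_n/\eps\qquad\text{whenever }z\in G_n\text{ and }|\ell-\ell^{(j)}|\le\kappa .
\end{equation}
Put $s=s_j$ and $\eta=\kappa/2$. Let $h>0$ be small, with $s+h<t_*$, and put $k_0=\fl{ns}$ and $m=\fl{nh}$. Constants in Steps 2--4 do not depend on $h$. Define
\[
\tau=\min\{k\ge k_0:|\tW_k-j|\ge2\eta\},\qquad B_n=\{|\tW_{k_0}-j|<\eta\},\qquad E_n=\{\tau\le k_0+m\}.
\]
For $k_0\le k\le k_0+m$ with $k<\tau$, we have $\tW_k>1/2$, and hence $W_k>0$. For such $k$ we also have $|\ell_k-\ell^{(j)}|\le\kappa$, provided that $h$ is small and $n$ is large.

\medskip\noindent\emph{Step 2: consequences of the MDP.}
Note that $\tW_{k_0}-\tW^n(s)$ is deterministic and tends to zero. There is a path with $I(\phi)<\infty$ and $\phi(s)=j$, and it is continuous near $s$. The lower bound of the MDP and Lemma \ref{lem:M1} give a constant $K_0$ such that
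\begin{equation}\label{eq:low}
\liminf_nb_n^{-2}\log\PP(B_n)\ge-K_0 .
\end{equation}
For large $n$, on $B_n\cap E_n$ the path $\tW^n$ belongs to the set
\[
\mathcal E=\Big\{\phi:\ |\phi(s)-j|\le3\eta/2,\ \sup_{[s,s+h]}|\phi-j|\ge2\eta\Big\}.
\]
Paths of finite rate are continuous on $[0,t_*)$. By Lemma \ref{lem:M1}, such a path lies in $\mathcal E$ if it lies in the $M_1$ closure of $\mathcal E$. It then moves by at least $\eta/2$ within time $h$, while staying in $[j-2\eta,j+2\eta]\subset(0,\infty)$. Over this time interval,
\[
\int|\dot\phi+\theta\phi-r+q\bar W|\dd t\ge\eta/2-Kh\ge\eta/4 .
\]
The Cauchy--Schwarz inequality and the upper bound of the MDP give $c_1>0$ such that
\begin{equation}\label{eq:up}
\limsup_nb_n^{-2}\log\PP(B_n\cap E_n)\le-c_1/h .
\end{equation}

\medskip\noindent\emph{Step 3: a change of measure.}
Fix a value of $W_{k_0}$ allowed by $B_n$. Let
\[
p=\frac{16b_n^2}{my_n},\qquad\text{so that}\qquad mp\ge16,\quad p\le\frac{32\eps^2}{h\delta}<1
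\]
for large $n$. Under a new law $\QQ$, let the $m$ steps after time $k_0$ be independent and generated as follows. With probability $p$ a step is \emph{marked}, and $Z_k$ is drawn from its conditional law given $Z_k\in G_n$. Otherwise $Z_k$ is drawn from its original law.

By Chebyshev's inequality, at least $mp/2$ steps are marked with probability at least $3/4$. The sum of $(Z_{1,k}-\ell_kZ_{2,k})/(n\eps)$ over the unmarked steps with $k<\tau$ is the terminal value of a centered martingale. Its variance is at most $Km/(n\eps)^2=O(b_n^{-2})$. So this sum is at most $\eta$ in absolute value with probability tending to one.

If both of these events occur and $E_n$ does not, then \eqref{eq:step} and \eqref{eq:push} give
\[
\varsigma(\tW_{k_0+m}-\tW_{k_0})\ge\frac{mp}2\cdot\frac{\kappa y_n}{b_n^2}-\eta-Kh=15\eta-Kh>3\eta .
\]
This is impossible when $\tau>k_0+m$. Thus $\QQ(E_n)\ge1/2$ for large $n$, uniformly in the starting value.

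\medskip\noindent\emph{Step 4: the cost of the change of measure.}
The $\QQ$-law of one step has density $1-p+p1_{G_n}/\pi_n$ with respect to the original law. Its relative entropy is at most
\[
(p+\pi_n)\log(1+p/\pi_n)\le p+p\log(1+p/\pi_n).
\]
Moreover $p/\pi_n\le32e^{\lambda y_n}/(ch\delta)$. Since $mp=16b_n^2/y_n$ and $y_n\ge\delta$, the relative entropy $\mathcal H$ of all $m$ steps satisfies
\[
\mathcal H\le16b_n^2\Big[\lambda+\frac1\delta\Big(1+\log\Big(1+\frac{32}{ch\delta}\Big)\Big)\Big]\le Kb_n^2\log(1/h).
\]
The entropy inequality $\QQ(E)\log(1/\PP(E))\le\mathcal H+\log2$ now gives
\[
\PP(E_n\mid W_{k_0})\ge\exp\{-2\mathcal H-2\log2\}\qquad\text{on }B_n .
\]
Combining this with \eqref{eq:low} and \eqref{eq:up}, we obtain $c_1/h\le K_0+2K\log(1/h)$ for all small $h$. This is false, so \eqref{T1} holds.

\medskip\noindent\emph{Step 5: proof of \eqref{T2}.}
If \eqref{T2} fails, then \eqref{eq:Gp} holds along a subsequence with $\Gamma'\ne\Gamma$. We claim that $v'(t)<v(\bar W(t))$ for all but at most one $t\le t_*$. In the moving case, the nonzero positive semidefinite matrix $\Gamma-\Gamma'$ has at most one null direction, and $\gamma$ is injective. In the constant case, $\gamma=0$ and only the first diagonal entry of $\Gamma-\Gamma'$ is nonzero. This proves the claim.

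Choose $\phi$ with $I(\phi)<\infty$ and $\cA(\phi)>0$. In the critical regime, choose it positive on $(0,T]$. The rate function in \eqref{eq:general} is strictly larger than $I$ at $\phi$. Both govern the same subsequence, which contradicts uniqueness of the rate function. \qed

\subsection{Proof of Corollary \ref{cor:fixed}}
Condition \eqref{T2} holds by dominated convergence. Condition \eqref{T1} holds for a vector if and only if it holds for each coordinate, and it is unaffected by bounded shifts. So it suffices to prove the following for a fixed variable $Y$ and $p\in\{0,1\}$: the variables $\eps_n^{1-p}Y$ satisfy \eqref{T1} if and only if $Y\in\mathcal L(x_n)$, where $x_n=n\eps_n^p$.

Taking $y=b_n^2$ in \eqref{T1} gives one implication. For the other, let $\delta\le y\le b_n^2$ and put $x=y\eps_n^{p-2}\le x_n$. Let $m\le n$ be the largest index with $x_m\le x$. Then $m\to\infty$ uniformly in $y$. Also $x\le2x_m$, because $x_{m+1}\le2x_m$. Since $\eps_m\ge\eps_n$, we get
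\[
y=x\eps_n^{2-p}\le2x_m\eps_m^{2-p}=2b_m^2,\qquad
\eps_n^{-2}\le(2x_m/\delta)^{2/(2-p)}\le Kmb_m^2 .
\]
Therefore
\[
\eps_n^{-2}e^{\lambda y}\PP(|Y|>x)\le Kb_m^2e^{2\lambda b_m^2}\,m\PP(|Y|>x_m),
\]
and the right side tends to zero as $m\to\infty$. \qed

\section{Sample-path MDP in Steady State}\label{sec:stat}

We prove Theorem \ref{thm:stat}. Throughout this section, $\theta>0$ and $\bar w=\mu^+/\theta$. We write $v=v(\bar w)$ and $\tW_k=\tW^n(k/n)$.

\subsection{Exponential tightness}
For large $n$, we have $\EE C_0^2=1-2\theta_n/n+O(n^{-2})\le1-\theta/n$. The map $w\mapsto(C_0w+X_0)^+$ is $|C_0|$-Lipschitz. So the transition operator is a strict contraction in the quadratic Wasserstein distance, and there is a stationary law with finite second moment. There is no other stationary law, because $\prod_{i<k}|C_i|\to0$ in probability as $k\to\infty$. From now on $W_0$ has this law.

\begin{lemma}\label{lem:tight}
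Under Condition {\rm(T)}, the variables $\tW_0$ are exponentially tight. If $\mu<0$, they tend to zero super-exponentially.
\end{lemma}

\begin{proof}
Let $Y_k=X_k-\bar w\Theta_k$. Since $\bar w\ge0$, we have $|\tW_{k+1}|\le|C_k\tW_k+Y_k/(n\eps)|$. Put $a=\EE\tW_0^2$. Squaring this inequality and using stationarity gives
\[
\theta a\le2\eps^{-1}\EE[C_0Y_0]\,\EE\tW_0+b_n^{-2}\EE Y_0^2 .
\]
If $\mu\ge0$, then $\EE[C_0Y_0]=O(\eps)$. If $\mu<0$, then $\EE[C_0Y_0]<0\le\EE\tW_0$ for large $n$. In both cases $\theta a\le K(1+\sqrt a)$, so $a$ is bounded in $n$.

Divide time into blocks of $n$ steps. Let $\Lambda_j$ be the product of the $|C_i|$ over the $j$-th block. Restart the queue from $n\bar w$ at the beginning of this block, and let $R_j$ be the absolute value of the centered and scaled queue at the end of the block. Then
\[
|\tW_{jn}|\le R_j+\Lambda_j|\tW_{(j-1)n}| .
\]
Let $\rho=e^{-\theta/2}$ and $m=\lceil Mb_n^2\rceil$, where $M>0$. If $\Lambda_j\le\rho$ for all $j\le m$, then $|\tW_{mn}|\le\max_{j\le m}R_j/(1-\rho)+\rho^m|\tW_0|$. By stationarity, for every $y>0$,
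\begin{equation}\label{eq:blocks}
\PP(|\tW_0|>2y)\le m\PP(\Lambda_1>\rho)+m\PP(R_1>(1-\rho)y)+a\,y^{-2}e^{-\theta m}.
\end{equation}
By Lemmas \ref{lem:lin} and \ref{lem:contraction}, $\Lambda_1\to e^{-\theta}$ super-exponentially. Since $\log m=o(b_n^2)$, the first term is negligible. Letting $n\to\infty$ and then $M\to\infty$ in \eqref{eq:blocks} gives
\[
\limsup_nb_n^{-2}\log\PP(|\tW_0|>2y)\le\limsup_nb_n^{-2}\log\PP(R_1>(1-\rho)y).
\]
By Theorem \ref{thm:main} with $T=1$, the variables $R_1$ are exponentially tight, and they tend to zero super-exponentially if $\mu<0$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stat}}
Part (ii) follows from Lemma \ref{lem:tight} and Theorem \ref{thm:main}(iii). Let $\mu\ge0$. If the stated MDP holds, then evaluation at time zero gives Assumption \ref{as:mdp}(i) with $I_0=I_\infty$. Theorem \ref{thm:main} then gives Condition (T).

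Conversely, assume Condition (T). By Theorem \ref{thm:main}, it is enough to show that $\tW_0$ satisfies the LDP with rate function $I_\infty$. By Lemma \ref{lem:tight}, every subsequence has a further subsequence along which $\tW_0$ satisfies an LDP \citep{Puh91}. Call its rate function $I_*$. We must show that $I_*=I_\infty$. When $\mu=0$ both functions are infinite on $(-\infty,0)$, and we restrict attention to $[0,\infty)$.

Let $\cA_L$ denote the functional $\cA$ on the horizon $L$. Theorem \ref{thm:main}, applied along the subsequence, and stationarity give
\begin{equation}\label{eq:balance}
I_*(x)=\inf\{I_*(\phi(0))+\cA_L(\phi):\ \phi(L)=x\}\qquad\text{for every }L>0 .
\end{equation}
Let $g(x)=\hat r-\theta x$, except that $g(0)=r^+$ when $\mu=0$. Then $I_\infty\le g^2/(\theta v)$. Expanding the square in \eqref{eq:A1} or \eqref{eq:A2}, and using $\dot\phi=0$ a.e.\ on $\{\phi=0\}$, we get
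\begin{equation}\label{eq:square}
\cA_L(\phi)=\frac1{2v}\int_0^L\big(\dot\phi^2+g(\phi)^2\big)\dd t+\frac12\big[I_\infty(\phi(L))-I_\infty(\phi(0))\big].
\end{equation}
The integral is unchanged by time reversal. So for $\check\phi(t)=\phi(L-t)$,
\begin{equation}\label{eq:reverse}
\cA_L(\phi)=\cA_L(\check\phi)+I_\infty(\phi(L))-I_\infty(\phi(0)).
\end{equation}

We first show that $I_*\le I_\infty$. The path of zero cost starting at $x$ is $\phi_x(t)=\hat r/\theta+(x-\hat r/\theta)e^{-\theta t}$, or its positive part when $\mu=0$. As $t\to\infty$ it converges to the unique zero $x_*$ of $I_\infty$. Choose $y$ with $I_*(y)=0$. By \eqref{eq:balance}, $I_*(\phi_y(L))=0$ for all $L$. By lower semicontinuity, $I_*(x_*)=0$.

Given $x$, move linearly from $x_*$ to $\phi_x(L)$ in unit time, and then follow $\phi_x$ backwards to $x$. The cost of the first part tends to zero as $L\to\infty$. Indeed, either $\hat r-\theta x_*=0$, or else $\mu=0$, $r<0$ and $\phi_x(L)=x_*=0$ for large $L$. By \eqref{eq:reverse}, the second part costs $I_\infty(x)-I_\infty(\phi_x(L))\le I_\infty(x)$. Hence \eqref{eq:balance} gives $I_*(x)\le I_\infty(x)$.

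For the reverse inequality, suppose that $I_*(x)<\infty$. For $L\ge1$, choose $\phi$ with $\phi(L)=x$ and
\[
I_*(\phi(0))+\cA_L(\phi)\le I_*(x)+1/L .
\]
The points $\phi(0)$ lie in a fixed compact level set of $I_*$. By \eqref{eq:square}, $\int_0^Lg(\phi)^2\dd t$ is bounded in $L$. So there is a time $t\le L$ with $I_\infty(\phi(t))\le K/L$. Applying \eqref{eq:reverse} on $[t,L]$ gives
\[
I_*(x)+1/L\ge\cA_L(\phi)\ge I_\infty(x)-K/L .
\]
Letting $L\to\infty$ completes the proof. \qed

\appendix
\section{Background and Useful Facts}\label{app}

\begin{lemma}[{Extended contraction principle; \citealp[Theorem 2.1]{GZ11}}]\label{lem:contraction}
Let $E$ and $E'$ be metric spaces. Let $\Xi^n$ take values in $E_n\subset E$ and satisfy the LDP in $E$ with rate function $J$. Let $F_n:E_n\to E'$ be measurable, and let $F:\{J<\infty\}\to E'$. Suppose that $F_n(e_n)\to F(e)$ whenever, along a subsequence, $e_n\in E_n$ and $e_n\to e$ with $J(e)<\infty$. Then $F_n(\Xi^n)$ satisfies the LDP with rate function $z\mapsto\inf\{J(e):F(e)=z\}$.
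\end{lemma}

\begin{lemma}[{\citealp[Sections 12.4--12.5]{Whi02}}]\label{lem:M1}
Let $x_n,x\in\DD$, with $x$ continuous at $T$. Then $x_n\to x$ in the $M_1$ topology if and only if $x_n(t)\to x(t)$ on a dense set containing $0$ and $T$, and
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\ \sup_{t_1<t_2<t_3\le t_1+\delta}\operatorname{dist}\big(x_n(t_2),[x_n(t_1),x_n(t_3)]\big)=0 ,
\]
where the brackets denote the closed interval between the two values. In that case the convergence is uniform on every compact interval consisting of continuity points of $x$. The $M_1$ topology is metrizable and coarser than the $J_1$ topology.
\end{lemma}

\end{document}
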